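\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\D{{\mathcal D}}
\def\orb{\operatorname{orb}}

\begin{document}

\title[Folding points and endpoints]{Folding points and endpoints from one crossing lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B45, 37E05, 54F15}
\keywords{inverse limit space, endpoint, folding point, zigzag, retractability}

\begin{abstract}
Anu\v si\'c and \v Cin\v c proved that, for a long-zigzag locally eventually onto interval map, all folding points of the inverse limit are endpoints exactly when the map is non-retractable along the $\omega$-limit set of its critical set. We give a short, self-contained proof. The descriptions of endpoints and of folding points both follow from one lemma on a pair of subcontinua, whose hypothesis survives small perturbations of the pair. We also recover their theorem on recurrent critical points. Finally, we show that their description of folding points can fail for long-zigzag maps that are not locally eventually onto, and we prove a corrected version.
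\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The one-dimensional hyperbolic attractors of Williams \cite{Wil} look the same near every point: each is locally a Cantor set of arcs. The inverse limit $X=\varprojlim\{I,f\}$ of a continuous surjection $f$ of $I=[0,1]$ is a basic model in which this uniformity breaks down. A point of $X$ is a {\em folding point} if none of its neighbourhoods is homeomorphic to $S\times(0,1)$ with $S$ zero-dimensional. It is an {\em endpoint} if any two subcontinua containing it are nested. We write $\F$ and $\E$ for the sets of such points, so that $\E\subset\F$.

Anu\v si\'c and \v Cin\v c \cite{AC} related $\E$ and $\F$ to the dynamics of $f$ for the following class of maps. Here $|J|$ is the length of an interval $J$, and $J^\circ$ is $J$ with its ends removed.

\begin{definition}\label{def:lz}
The map $f$ is {\em long-zigzag}, with constant $\eps>0$, if $f^k$ is one-to-one on a compact interval $K$ whenever
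$$f^k(K)=J,\qquad f^k(K^\circ)\subset J^\circ,\qquad |J|<\eps .$$
It is {\em locally eventually onto (leo)} if each non-degenerate interval is mapped onto $I$ by some iterate of $f$.
\end{definition}

The critical set $C$ of such a map may be infinite. Our purpose is to simplify the proof of the main theorem of \cite{AC}, stated in (3) below. We prove the results in (1) and (2) on the way, and the one in (4) afterwards. No result of \cite{AC} is used in the proofs. References to \cite{AC} are to the arXiv version, with its main theorems numbered as in its introduction.

\medskip
{\bf (1) Three kinds of endpoints.} Call $x\in X$ an {\em $L$-endpoint} if it is interior to no arc, and a {\em $B$-endpoint} if it is interior to no arc on which a coordinate projection is one-to-one. The second condition says that $x$ is an end of each of its basic arcs. Bruin \cite{Br} showed that it detects the endpoints for tent maps, and \cite[Theorem 4.7]{AC} extends this as follows.

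\smallskip
{\bf Theorem~\ref{thm:end}.} {\em For a long-zigzag leo map, endpoints, $L$-endpoints and $B$-endpoints coincide.}

\medskip
{\bf (2) Locating the folding points.} Put
$$\Omega=\{x\in X: x_n\in\omega(C)\text{ for all }n\ge0\}.$$
Raines \cite{Ra1,Ra2} proved that $\F=\Omega$ for a class of piecewise monotone maps. In \cite[Theorem 5.1]{AC} this equality is asserted for all long-zigzag maps. In that generality it is false: Appendix~\ref{app} gives a counterexample with three linear pieces. The missing term is the set $\D$ of {\em double spiral points}, that is, of $B$-endpoints which are not $L$-endpoints.

\smallskip
{\bf Theorem~\ref{thm:fold}.} {\em If $f$ is long-zigzag, then $\Omega=\F\cup\D$. If $f$ is also leo, then $\Omega=\F$.}

\medskip
{\bf (3) When all folding points are endpoints.} For tent maps, Alvin, Anu\v si\'c, Bruin and \v Cin\v c \cite{AABC} settled this question using the persistent recurrence of Blokh and Lyubich \cite{BL}. The general answer is \cite[Theorem 6.3]{AC}; retractability is recalled in Definition~\ref{def:retr}.

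\smallskip
{\bf Theorem~\ref{thm:main}.} {\em Let $f$ be a long-zigzag leo map. Every folding point of $X$ is an endpoint if and only if $f$ is non-retractable along $\omega(C)$.}

\smallskip
The difficult step is the inclusion $\Omega\subset\F$. The argument in \cite{Ra1} separates several cases, and looks near the given point for a piece of a $\sin(1/x)$-continuum or for an indecomposable subcontinuum. The argument in \cite{AC} first deals with double spirals, then analyses the maximal arcs in a shrinking sequence of boxes, builds a folded arc in each box, and studies the limit of these arcs.

We do not construct any folds. The minimal-interval argument of \cite[Lemma 4.5]{AC}, used there for endpoints, shows that if two subcontinua through $x$ have short, non-nested $n$-th projections, then no coordinate of $x$ after the $n$-th is critical. Our observation is that this hypothesis is {\em open}. In a product neighbourhood the two subcontinua can be moved along with the point, so the conclusion holds near $x$ with the same $n$. This immediately gives $x\notin\Omega$.

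\medskip
{\bf (4) Recurrent critical points.} The link between recurrence and endpoints goes back to Barge and Martin \cite{BM} and Bruin \cite{Br}. In \cite[Theorem 7.3]{AC} the endpoints are produced by an inductive construction. We use instead the category argument that Boyland, de Carvalho and Hall \cite{BCH} gave for tent maps with a dense critical orbit.

\smallskip
{\bf Theorem~\ref{thm:rec}.} {\em Let $f$ be a long-zigzag leo map and let $c\in C$ satisfy $c\in\omega(c)$. Then the endpoints of $X$ are residual in $\varprojlim\{\omega(c),f\}$. In particular $X$ has an endpoint, and it has uncountably many if $\orb(c)$ is infinite.}

\medskip
Section~\ref{sec:prel} fixes notation and Section~\ref{sec:cross} contains the crossing lemma. The four theorems are proved in Sections~\ref{sec:end}--\ref{sec:rec}, in the order above. The counterexample is in Appendix~\ref{app}.

\section{Preliminaries and notation}\label{sec:prel}

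Throughout, $f\colon I\to I$ is a continuous surjection. Its {\em critical set} $C$ consists of $0$, $1$ and the points with no neighbourhood on which $f$ is one-to-one. We put
$$\omega(C)=\bigcap_{N\ge0}\overline{\bigcup_{k\ge N}f^k(C)}.$$
For finite $C$ this is the union of the sets $\omega(c)$, $c\in C$. For infinite $C$ it is formed from the orbit of the whole set, as in \cite[Section 2]{AC}.

The space $X$ consists of the sequences $x=(x_0,x_1,\ldots)$ in $I$ with $f(x_{n+1})=x_n$, and carries the product topology. The projections $\pi_n(x)=x_n$ are onto. For each $n$, the sets $\pi_m^{-1}(V)$ with $m\ge n$ and $V$ open form a basis. For a subcontinuum $A\subset X$ we write $A_n=\pi_n(A)$. This is a compact interval or a point, and $f(A_{n+1})=A_n$. Since $A$ is closed, a point $z\notin A$ has $z_n\notin A_n$ for all large $n$. Hence non-nested subcontinua have non-nested $n$-th projections for all large $n$.

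\begin{definition}\label{def:R}
Let $R_n$ be the set of $x\in X$ for which there are compact intervals $J_i\subset I$, $i\ge n$, such that $x_i\in J_i^\circ$ and $f$ maps $J_{i+1}$ homeomorphically onto $J_i$. Let $R=\bigcup_n R_n$.
\end{definition}

Equivalently, $x\in R_n$ if $x$ is interior to an arc on which $\pi_n$ is one-to-one (an $n$-flat arc in \cite{BCH}). Indeed, the inverse limit of the $J_i$ is such an arc, and the projections of such an arc serve as the $J_i$. Thus $X\setminus R$ is the set of $B$-endpoints. Since $J_i^\circ$ misses $C$ for $i>n$, we have
\begin{equation}\label{eq:noncrit}
x\in R_n\quad\Longrightarrow\quad x_i\notin C\ \text{ for all } i>n.
\end{equation}

\section{Zigzags and crossing subcontinua}\label{sec:cross}

Let $f$ be long-zigzag with constant $\eps$. We say that two intersecting subcontinua $A,B\subset X$ {\em cross at level $n$} if neither of $A_n,B_n$ contains the other and $|A_n\cup B_n|<\eps$.

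\begin{lemma}[Crossing lemma]\label{lem:cross}
If $A$ and $B$ cross at level $n$, then $A\cap B\subset R_n$.
\end{lemma}

\begin{proof}
Let $x\in A\cap B$ and $J_n=A_n\cup B_n$. Given $J_i\subset A_i\cup B_i$, choose two points of the interval $A_{i+1}\cup B_{i+1}$ that are mapped to the two ends of $J_i$ and are as close together as possible. Let $J_{i+1}$ be the interval between them. Then $f(J_{i+1})=J_i$ and $f(J_{i+1}^\circ)\subset J_i^\circ$. By Definition~\ref{def:lz}, each $f^{i-n}\colon J_i\to J_n$ is a homeomorphism, and therefore so is each $f\colon J_{i+1}\to J_i$.

One end of $J_n$ is outside $A_n$ and the other is outside $B_n$. Hence one end of $J_i$ lies in $B_i\setminus A_i$ and the other in $A_i\setminus B_i$. Since $A_i$ and $B_i$ are intervals containing $x_i$, the point $x_i$ lies strictly between these ends.
\end{proof}

\section{Endpoints}\label{sec:end}

\begin{theorem}\label{thm:end}
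For a long-zigzag leo map, endpoints, $L$-endpoints and $B$-endpoints coincide. That is, $\E=X\setminus R$ and $\D=\emptyset$.
\end{theorem}

\begin{proof}
By definition, endpoints are $L$-endpoints and $L$-endpoints are $B$-endpoints. Suppose that $x\notin\E$. Take subcontinua $A,B\ni x$ and $m$ such that $A_n,B_n$ are non-nested for all $n\ge m$. In particular, neither $A_m$ nor $B_m$ equals $I$.

Apply the leo property to the pieces of a finite partition of $I$ of mesh less than $\eps/4$. This gives $N$ such that $f^N$ maps every interval of length at least $\eps/2$ onto $I$. So $A_{m+N}$ and $B_{m+N}$ are shorter than $\eps/2$, and $A,B$ cross at level $m+N$. By Lemma~\ref{lem:cross}, $x\in R$.
\end{proof}

\section{Folding points}\label{sec:fold}

We begin with the standard construction of a product neighbourhood (compare \cite{Ra1}). It needs no assumption on $f$.

\begin{lemma}\label{lem:box}
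If $x\notin\Omega$, then $x\in R$ and $x\notin\F$.
\end{lemma}

\begin{proof}
For some $n$ and $N$, the point $x_n$ is outside the closure of $\bigcup_{k\ge N}f^k(C)$. Put $m=n+N$. By continuity of $f^N$, the point $x_m$ is outside the closure of $\bigcup_{k\ge0}f^k(C)$. Choose a compact interval $J$ that misses this closure and has $x_m\in J^\circ$.

No preimage $f^{-k}(J)$ meets $C$, so $f^k$ is a local homeomorphism at each point of the compact set $f^{-k}(J)\subset(0,1)$. Hence this set has finitely many components, and $f^k$ maps each homeomorphically onto $J$. For $y\in\pi_m^{-1}(J)$, the components containing the points $y_{m+k}$ define the unique arc through $y$ that $\pi_m$ maps homeomorphically onto $J$. In particular, $x\in R_m$.

Let $r(y)$ be the point of this arc in $S=\pi_m^{-1}(x_m)$. Its $(m+k)$-th coordinate depends only on the component containing $y_{m+k}$, so $r$ is continuous. Thus $(r,\pi_m)\colon\pi_m^{-1}(J)\to S\times J$ is a continuous bijection of compact metric spaces, and $\pi_m^{-1}(J^\circ)$ is homeomorphic to $S\times(0,1)$. Finally, $S$ is zero-dimensional, being an inverse limit of the finite sets $f^{-k}(x_m)$.
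\end{proof}

The converse is where we use that crossing is an open condition.

\begin{proposition}\label{prop:open}
Let $f$ be long-zigzag. If $x\in R$ and $x\notin\F$, then $x\notin\Omega$.
\end{proposition}

\begin{proof}
Identify a neighbourhood of $x$ with $S\times(0,1)$, where $S$ is zero-dimensional, and write $x=(s_0,t_0)$. Inside it, take an arc with $x$ in its interior which some $\pi_n$ maps one-to-one onto an interval shorter than $\eps$. Being connected, this arc has the form $\{s_0\}\times[\alpha,\beta]$, with $\alpha<t_0<\beta$. For $y=(s,t)$ with $\alpha<t<\beta$, put
$$A(y)=\{s\}\times[\alpha,t],\qquad B(y)=\{s\}\times[t,\beta].$$
Then $A(x)$ and $B(x)$ cross at level $n$. The four ends of the intervals $\pi_n(A(y))$ and $\pi_n(B(y))$ depend continuously on $y$, and crossing is expressed by strict inequalities in these four numbers. So $A(y)$ and $B(y)$ cross at level $n$ for all $y$ near $x$. By Lemma~\ref{lem:cross}, $R_n$ contains a neighbourhood $\pi_m^{-1}(V)$ of $x$, with $m\ge n$ and $V$ open.

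Suppose that $f^k(c)\in V$ for some $c\in C$ and $k\ge1$. A point $y\in X$ with $y_{m+k}=c$ would then lie in $R_n$, contrary to \eqref{eq:noncrit}. Hence $V$ misses $\bigcup_{k\ge1}f^k(C)$, and $x_m\notin\omega(C)$.
\end{proof}

\begin{theorem}\label{thm:fold}
If $f$ is long-zigzag, then $\Omega=\F\cup\D$. If $f$ is also leo, then $\Omega=\F$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:box} and Proposition~\ref{prop:open}, $X\setminus\Omega=R\setminus\F$. A point outside $\F$ is interior to an arc, so it lies in $R$ exactly when it does not lie in $\D$. This proves the first claim. The second follows from Theorem~\ref{thm:end}.
\end{proof}

\begin{remark}
There are two other familiar cases in which $\D=\emptyset$, and hence $\F=\Omega$. Let $x$ be interior to an arc $L$, and split $L$ at $x$ into two arcs. By Lemma~\ref{lem:cross}, $x\in R$ provided $|L_n|<\eps$ for all large $n$. If a long-zigzag map satisfies Raines' condition that no component of $f^{-1}(J)$ is longer than the interval $J$, it suffices to shrink $L$ until $|L_0|<\eps$. If $f$ is zigzag-free, meaning that Definition~\ref{def:lz} holds for $k=1$ with no bound on $|J|$, then the proof of Lemma~\ref{lem:cross} needs no bound on lengths either.
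\end{remark}

\section{Retractability and the main theorem}\label{sec:retr}

\begin{definition}\label{def:retr}
Let $x\in X$, and let $U\subset(0,1)$ be an open interval containing $x_0$. The {\em pull-back} of $U$ along $x$ is the sequence in which $U_0=U$ and $U_{k+1}$ is the component of $f^{-1}(U_k)$ containing $x_{k+1}$. It is {\em monotone} if $U_k\cap C=\emptyset$ for all $k\ge1$. The map $f$ is {\em retractable along $\omega(C)$} if some such $U$ has a monotone pull-back along some $x\in\Omega$, and {\em non-retractable along $\omega(C)$} otherwise.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f$ be a long-zigzag leo map. Every folding point of $X$ is an endpoint if and only if $f$ is non-retractable along $\omega(C)$.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:end} and~\ref{thm:fold} give $\F\setminus\E=\Omega\cap R$. Deleting the first $n$ coordinates sends $\Omega\cap R_n$ into $\Omega\cap R_0$. So $\F\setminus\E$ is non-empty if and only if $\Omega\cap R_0$ is.

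It remains to see that $x\in R_0$ if and only if some $U$ has a monotone pull-back along $x$. If $x\in R_0$, with intervals $J_k$, then $(J_k^\circ)$ is such a pull-back. Conversely, let $(U_k)$ be monotone. For $k\ge1$, the set $U_k$ is an open interval in $(0,1)$ on which $f$ is strictly monotone, and by maximality its ends are mapped to the ends of $U_{k-1}$. So the intervals $J_k=\overline{U_k}$ show that $x\in R_0$.
\end{proof}

\begin{remark}
In \cite{AC} it is the interior of $U_k$ that must miss $C$. Relative to $I$, this interior is $U_k$ itself. For leo maps, taking the interior in $\R$ gives the same notion. To see this, suppose that $f$ is one-to-one on every $U_j$, $j\ge1$, and that some $U_k$ contains $0$ or $1$. Then so does $U_{k+1}$, since otherwise its ends would be mapped to two distinct boundary points of $U_k$ in $I$. Thus we can choose $e_j\in U_j\cap\{0,1\}$ for all $j\ge k$. As $f^j(U_j)\subset U\neq I$, the leo property gives $|U_j|\to0$, so $f(e_{j+1})=e_j$ for all large $j$. Then $e_j$ is periodic with orbit in $\{0,1\}$ for large $j$, which contradicts $f^j(e_j)\in U\subset(0,1)$.
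\end{remark}

\section{Recurrent critical points}\label{sec:rec}

\begin{theorem}\label{thm:rec}
Let $f$ be a long-zigzag leo map and let $c\in C$ satisfy $c\in\omega(c)$. Then the endpoints of $X$ are residual in $Y=\varprojlim\{\omega(c),f\}$. In particular $X$ has an endpoint, and it has uncountably many if $\orb(c)$ is infinite.
\end{theorem}

\begin{proof}
Since $f(\omega(c))=\omega(c)$, each $\pi_m$ maps the compact set $Y$ onto $\omega(c)$. The set
$$G_n=\{y\in Y: y_i=c\text{ for some }i>n\}$$
is dense in $Y$. Indeed, if $m\ge n$ and an open set $V$ meets $\omega(c)$, then $f^k(c)\in V$ for some $k\ge1$, and any $y\in Y$ with $y_{m+k}=c$ lies in $G_n\cap\pi_m^{-1}(V)$.

For integers $q\ge1$, let $R_{n,q}$ be the set of $x\in R_n$ for which one can take $J_n=[x_n-1/q,\,x_n+1/q]$. These countably many sets cover $R$. Fix $i>n$. By uniform continuity of $f^{i-n}$, there is $\eta>0$ such that for every $x\in R_{n,q}$ both ends of $J_i$ are at distance at least $\eta$ from $x_i$. As $c\notin J_i^\circ$, we get $|x_i-c|\ge\eta$. So the closure of $R_{n,q}$ misses $G_n$, and $R_{n,q}\cap Y$ is nowhere dense in $Y$. By Theorem~\ref{thm:end}, $\E\cap Y=Y\setminus R$ is residual in $Y$, and it is non-empty by Baire's theorem.

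If $\orb(c)$ is infinite, then $\omega(c)=\overline{\orb(c)}$ has no isolated points. Neither has $Y$, since the projections are onto $\omega(c)$. Every residual subset of $Y$ is then uncountable.
\end{proof}

\appendix

\section{A long-zigzag map with a double spiral}\label{app}

We show that $\D$ cannot be omitted from Theorem~\ref{thm:fold}. The example contradicts Proposition 4.10 and Theorem 5.1 of \cite{AC} as stated there. It is not leo, so it does not conflict with their other three main theorems. We obtain it by adjusting a double spiral map from \cite[Section 4]{AC} so that one critical point is mapped to the other.

\begin{proposition}
Let $f$ be the piecewise linear map whose graph has vertices $(0,0)$, $(\frac13,\frac23)$, $(\frac23,\frac12)$, $(1,1)$, and let $p=\frac59$. Then $f$ is long-zigzag, and $\bar p=(p,p,\ldots)$ belongs to $\Omega$ but is not a folding point.
\end{proposition}

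\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4]
\draw (0,0) rectangle (1,1);
\draw[dashed] (0,5/9)--(1,5/9);
\draw[thick] (0,0)--(1/3,2/3)--(2/3,1/2)--(1,1);
\node at (-0.06,5/9) {\small $p$};
\node at (0.12,0.9) {\small $f$};
\end{tikzpicture}
\hspace{1cm}
\begin{tikzpicture}[scale=4]
\draw (0,0) rectangle (1,1);
\draw[dashed] (0,5/9)--(1,5/9);
\draw[thick] (0,0)--(1/12,2/3)--(1/6,1/2)--(1/3,7/12)--(2/3,13/24)--(7/9,7/12)--(23/27,1/2)--(1,1);
\node at (-0.06,5/9) {\small $p$};
\node at (0.12,0.9) {\small $f^3$};
\end{tikzpicture}
\caption{The turning values of an iterate approach $p$ and then return through the same values.}
\label{fig:ex}
\end{figure}

\begin{proof}
Put $u_j=f^j(\frac13)=\frac59-\frac29(-\frac12)^j$, and let $W_j$ be the closed interval with ends $u_j$ and $u_{j+1}$. Then $W_0=[\frac13,\frac23]$, $W_1=[\frac12,\frac23]$, and the intervals $W_j=f^j(W_0)$ decrease to $\{p\}$. In particular $p\in\omega(C)$, so $\bar p\in\Omega$.

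\smallskip
{\em The map is long-zigzag with $\eps=\frac16$.} The values of $f^k$ at $0$, at its successive turning points, and at $1$ are
$$0,\ u_1,\ u_2,\ \ldots,\ u_k,\ u_{k+1},\ u_k,\ \ldots,\ u_2,\ 1,$$
where for $k=1$ the list is $0,u_1,u_2,1$ (see Figure~\ref{fig:ex}). This follows by induction: applying $f$ raises every index by one, inserts $u_1$ in the first lap, and inserts $u_2$ in the last. Odd indices are maxima and even indices are minima.

Suppose that $f^k$ maps $[a,b]$ onto $J$ and $(a,b)$ into $J^\circ$, that $|J|<\frac16$, and that $f^k$ is not one-to-one on $[a,b]$. The turning points in $(a,b)$ give a block of consecutive terms of the list, all in $J^\circ$. Since $f^k(a)$ and $f^k(b)$ are opposite ends of $J$, one end of the block is a maximum and the other is a minimum. Let $\ell$ be the smallest index in the block. The block contains $u_\ell$ and $u_{\ell+1}$, so $W_\ell\subset J^\circ$, and $\ell\ge2$ because $|W_1|=\frac16$.

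A lap adjacent to a term $u_j$ with $j>\ell$ has the value $u_{j\pm1}$ at its other end. Its image therefore lies in $W_\ell$, and it contains neither $a$ nor $b$. So the block begins and ends with $u_\ell$. Its ends are then both maxima or both minima, a contradiction.

\smallskip
{\em The space $X$ is an arc with $\bar p$ in its interior.} Let $H$ be either $[0,\frac13)$ or $(\frac23,1]$. Every point of $H$ has a unique preimage, which lies in $H$ and depends continuously on the point. Hence $\pi_n$ maps the open set $\pi_n^{-1}(H)$ homeomorphically onto $H$. Each of these half-open arcs is an initial segment of the next, so their union is an open subset of $X$ homeomorphic to $[0,\infty)$.

The two choices of $H$ give two disjoint rays. A point on neither ray has all coordinates in $W_0$, hence in every $W_j$, and so equals $\bar p$. Thus $X$ is the one-point compactification of two disjoint rays, which is an arc with $\bar p$ in its interior. In particular $\bar p\notin\F$, and $\bar p\in\D$ by Theorem~\ref{thm:fold}.
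\end{proof}

\end{document}
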